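\documentclass[english,12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{mathtools,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Lip}{\textnormal{Lip}}

\begin{document}
\title{A Short Proof of the Picard--Lindel\"of Theorem for Delay Equations on $H^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\textbf{Abstract} Frohberg and Waurick proved that a functional differential
equation on $H^1$ has a unique local solution for every Lipschitz continuous
pre-history, provided that its right-hand side is continuous, and Lipschitz
continuous on sets of functions with uniformly bounded derivative. Their proof
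and its later streamlined version modify the equation by a metric projection,
solve the modified equation in exponentially weighted spaces and then remove the
projection by means of exit times. We give a proof without any of these steps.
The unknown is the derivative of the solution, measured in the supremum norm. One
elementary inequality then yields existence, uniqueness, the blow-up alternative
and global existence for equations with state-dependent delay.
\end{abstract}

\noindent\textbf{Keywords} State-dependent delay, functional differential
equations, contraction mapping principle, blow-up\\
\textbf{MSC2020} Primary 34K05, Secondary 34K43

\tableofcontents

\section{Introduction}

In an equation with state-dependent delay, the solution itself determines which of
its past values enter the right-hand side. Given $h,T>0$ and writing
$x_t(s)\coloneqq x(t+s)$ for $s\in[-h,0]$, a model problem is
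\begin{equation}\label{eq:sdd}
  x'(t)=g\big(t,x(t),x(t+r(x_t))\big)\quad(0<t<T),\qquad x_0=\phi,
\end{equation}
where the delay functional $r$ has values in $[-h,0]$. This is a particular case of
the functional differential equation
\begin{equation}\label{eq:fde}
  x'(t)=G(t,x_t),\qquad x_0=\phi.
\end{equation}
The difficulty is that a Lipschitz estimate for $\psi\mapsto\psi(r(\psi))$ requires
a bound on $\psi'$. A fixed point argument must therefore keep the derivatives of
all iterates uniformly bounded.

We refer to \cite{HKWW06} for a survey of the field, and to \cite{MNP94,W03} for the
theories in spaces of continuous and of continuously differentiable functions.
Three approaches are close to this note:
\begin{enumerate}
\item[(i)] the $H^1$-approach of Frohberg and Waurick \cite{FW24},
\item[(ii)] the mixed norm approach of Hartung and Turi \cite{HT97}, and
\item[(iii)] the prolongation approach of Nishiguchi \cite{N17,N18}.
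\end{enumerate}

In (i), the right-hand side is composed with the metric projection of
$H^1(-h,0;\R^n)$ onto the set of functions with derivative bounded by $\beta$. The
modified equation is solved in an exponentially weighted $H^1$-space. Its solution
solves \eqref{eq:fde} until the derivative reaches the size $\beta$, and the maximal
solution is found by studying these exit times as $\beta\to\infty$. The shortest
account of the theory known to us, due to Aigner and Waurick \cite{AW24}, follows
the same route. The argument is also invoked in \cite{JMWZZ26}, and it has been
carried over to partial differential equations in \cite{AW25,A26}.

In (ii), the contraction mapping principle is applied on a short time interval. The
pre-history is measured in the Lipschitz norm and its continuation in a
$W^{1,p}$-norm. We also work on short intervals and, as in \cite{HT97} and
\cite{FW24}, use the constant continuation of the past as a point of reference.

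From (iii) we take the insight that a Lipschitz estimate is needed only for two
continuations of one and the same past. Contractions in metrics that involve the
supremum norm of the derivative occur there as well, see \cite{N18}.

Our aim is a simpler proof of the main theorem of \cite{FW24}. Throughout,
$\|\cdot\|$ is the Euclidean norm and $\|\cdot\|_\infty$ is the essential supremum
norm over the domain of the function at hand.

\begin{thm}[{\cite[Theorem 1.1]{FW24}}]\label{thm:main}
Let $h,T>0$ and let $G\colon[0,T]\times H^1(-h,0;\R^n)\to\R^n$ satisfy the
following conditions.
\begin{enumerate}
\item[\textup{(G1)}] $G$ is continuous.
\item[\textup{(G2)}] For every $\beta>0$ there is $L_\beta\geq0$ such that
\[
  \|G(t,\psi)-G(t,\chi)\|\leq L_\beta\|\psi-\chi\|_{H^1(-h,0;\R^n)}
\]
whenever $t\in[0,T]$ and $\|\psi'\|_\infty,\|\chi'\|_\infty\leq\beta$.
\end{enumerate}
Let $\phi\colon[-h,0]\to\R^n$ be Lipschitz continuous. Then, for some $T_1\in(0,T]$,
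problem \eqref{eq:fde} has exactly one solution in $H^1(-h,T_1;\R^n)$, and this
solution is Lipschitz continuous.
\end{thm}

The strategy is to contract in the norm in which the a priori bound is needed. We
take $u=x'$ as the unknown and work in the space of continuous functions. The
restriction in (G2) then just says that $u$ lies in a ball. Two continuations of the
same past differ only on a short interval, so their $H^1$-distance is a small
multiple of the uniform distance of their derivatives. This gives the contraction
constant $1/2$ on the ball. The same estimate shows that the ball is invariant, once
its centre is moved by at most half the radius. Hence the equation never has to be
modified.

These tools are classical. Solving for the derivative is a familiar device for
neutral equations, see, e.g., \cite{G71}, and the passage from local to maximal
solutions is the one used for ordinary and Volterra differential equations, see,
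e.g., \cite{LR10}. Our contribution is the observation that they suffice under (G1)
and (G2).

Section \ref{sec:pre} lists the textbook facts we use, and Section \ref{sec:key}
contains the key estimate. In Section \ref{sec:fde} we prove Theorem \ref{thm:main}
together with the blow-up alternative \cite[Theorem 5.1]{FW24}. In Section
\ref{sec:sdd} we obtain the global results for state-dependent delays,
\cite[Theorems 4.1 and 5.2]{FW24}. No result from the literature on delay equations
is used. Section \ref{sec:com} compares the proofs, and Section \ref{sec:con}
concludes.

\section{Prerequisites and continuity of the pre-history}\label{sec:pre}

For $-\infty<c<d<\infty$ we abbreviate $H^1(c,d)\coloneqq H^1(c,d;\R^n)$, with
\[
  \|x\|_{H^1(c,d)}^2=\int_c^d\big(\|x(s)\|^2+\|x'(s)\|^2\big)\dd s,
\]
and we identify each element with its continuous representative on $[c,d]$. Besides
the contraction mapping principle we need two standard facts, see
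\cite[Section 8.2 and Lemma 4.3]{B11}.
\begin{enumerate}
\item[(S1)] $H^1(c,d)$ consists of the functions $x(t)=x(c)+\int_c^t v(s)\dd s$ with
$v\in L_2(c,d;\R^n)$, and then $x'=v$. A function $x\colon[c,d]\to\R^n$ is
$\beta$-Lipschitz if and only if $x\in H^1(c,d)$ and $\|x'\|_\infty\leq\beta$.
\item[(S2)] For $f\in L_2(\R;\R^n)$, the map $t\mapsto f(t+\cdot)$ is continuous from
$\R$ to $L_2(\R;\R^n)$.
\end{enumerate}

From now on, let $h,T,G$ and $\phi$ be as in Theorem \ref{thm:main}. For $b\in[0,T]$,
a \textbf{solution up to $b$} is a function $x\in H^1(-h,b)$ with $x_0=\phi$ and
$x'(t)=G(t,x_t)$ for almost every $t\in(0,b)$. Thus $\phi$ is the solution up to $0$,
and restrictions of solutions are solutions. The next observation is also made in
\cite{FW24}.

\begin{lem}\label{lem:cont}
Let $b\in[0,T]$ and $x\in H^1(-h,b)$. Then $t\mapsto G(t,x_t)$ is continuous on
$[0,b]$. In particular, every solution up to $b$ is Lipschitz continuous.
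\end{lem}
\begin{proof}
By (S2), applied to the extensions of $x$ and of $x'$ by zero, the map
$t\mapsto x_t\in H^1(-h,0)$ is continuous. So (G1) gives the first claim. If $x$ is
a solution, it follows that $x'$ is bounded on $(0,b)$. On $(-h,0)$, $x'=\phi'$ is
bounded by assumption.
\end{proof}

\section{The key estimate}\label{sec:key}

For $K\geq0$ we put
\[
  \delta(K)\coloneqq\frac{1}{1+8K^2}.
\]

\begin{lem}\label{lem:key}
Let $K\geq0$ and $0\leq a<b\leq a+\delta(K)$. If $w\colon[-h,b]\to\R^n$ is Lipschitz
continuous and vanishes on $[-h,a]$, then
\[
  K\|w_t\|_{H^1(-h,0)}\leq\tfrac12\|w'\|_\infty\qquad(0\leq t\leq b).
\]
\end{lem}
\begin{proof}
Since $w(a)=0$ and $b-a\leq1$, we have $\|w\|_\infty\leq\|w'\|_\infty$. Hence
\[
  K^2\|w_t\|_{H^1(-h,0)}^2
  \leq K^2\int_a^b\big(\|w(s)\|^2+\|w'(s)\|^2\big)\dd s
  \leq 2K^2\delta(K)\|w'\|_\infty^2
  \leq\tfrac14\|w'\|_\infty^2.\qedhere
\]
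\end{proof}

We mostly use the lemma in the following form. Let $\beta>0$ and
$0\leq a<b\leq\min\{T,a+\delta(L_\beta)\}$. If $y,z\colon[-h,b]\to\R^n$ are
$\beta$-Lipschitz and agree on $[-h,a]$, then (G2) and Lemma \ref{lem:key} with
$w=y-z$ give
\begin{equation}\label{eq:key}
  \|G(t,y_t)-G(t,z_t)\|\leq\tfrac12\|y'-z'\|_\infty\qquad(0\leq t\leq b).
\end{equation}

\section{Solution theory for the functional differential equation}\label{sec:fde}

We prove Theorem \ref{thm:main} in the following more detailed form.

\begin{thm}[Existence, uniqueness and blow-up]\label{thm:fde}
There are $T_0\in(0,T]$ and $x\colon[-h,T_0)\to\R^n$ such that, for every
$b\in(0,T_0)$, the restriction $x|_{[-h,b]}$ is Lipschitz continuous and is the only
solution up to $b$. Moreover, exactly one of the following holds:
\begin{enumerate}
\item[\textup{(i)}] $T_0=T$, and $x\in H^1(-h,T)$ is the only solution up to $T$;
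\item[\textup{(ii)}] $\int_0^{T_0}\|x'(t)\|^2\dd t=\infty$.
\end{enumerate}
\end{thm}

\begin{rem}
Theorem \ref{thm:main} follows with any $T_1\in(0,T_0)$. In case (ii), $x$ is not
Lipschitz continuous on $[-h,T_0)$, and there is no solution up to any $b\geq T_0$.
So $T_0$ is maximal, and Theorem \ref{thm:fde} contains \cite[Theorem 5.1]{FW24}.
\end{rem}

The proof consists of two applications of \eqref{eq:key}.

\begin{lem}[Continuation]\label{lem:ex}
Every solution $x$ up to some $a\in[0,T)$ extends to a solution up to some
$b\in(a,T]$.
\end{lem}
\begin{proof}
Let $\hat x\in H^1(-h,T)$ be the continuation of $x$ by the constant $x(a)$. By
Lemma \ref{lem:cont} there is $\beta>0$ with
\[
  \|x'\|_\infty\leq\beta\qquad\text{and}\qquad
  \|G(t,\hat x_t)\|\leq\beta/2\quad(a\leq t\leq T).
\]
Put $b\coloneqq\min\{T,a+\delta(L_\beta)\}$ and consider the closed ball
\[
  B\coloneqq\{u\in C([a,b];\R^n);\ \|u\|_\infty\leq\beta\}.
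\]
For $u\in B$, let $x^u$ be the continuation of $x$ given by
$x^u(t)\coloneqq x(a)+\int_a^tu(s)\dd s$ for $t\in[a,b]$. It is $\beta$-Lipschitz on
$[-h,b]$. The function
\[
  (Fu)(t)\coloneqq G\big(t,(x^u)_t\big)\qquad(a\leq t\leq b)
\]
is continuous by Lemma \ref{lem:cont}. Since $x^0=\hat x$ on $[-h,b]$, we have
$\|F0\|_\infty\leq\beta/2$. For $u,v\in B$, estimate \eqref{eq:key} yields
\[
  \|Fu-Fv\|_\infty\leq\tfrac12\|u-v\|_\infty,
  \qquad\text{and thus}\qquad
  \|Fu\|_\infty\leq\|F0\|_\infty+\tfrac12\|u\|_\infty\leq\beta.
\]
So $F$ is a strict contraction of $B$ into itself and has a fixed point $u$. On
$(a,b)$ we get $(x^u)'(t)=u(t)=G(t,(x^u)_t)$. Hence $x^u$ is a solution up to $b$.
\end{proof}

\begin{lem}[Uniqueness]\label{lem:un}
For every $c\in[0,T]$ there is at most one solution up to $c$.
\end{lem}
\begin{proof}
Let $y,z$ be solutions up to $c$. By Lemma \ref{lem:cont} they have a common
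Lipschitz constant $\beta>0$. By continuity there is a largest $a\in[0,c]$ with $y=z$
on $[-h,a]$. Suppose that $a<c$, and restrict $y$ and $z$ to $[-h,b]$, where
$b\coloneqq\min\{c,a+\delta(L_\beta)\}$. The differential equation and \eqref{eq:key}
give
\[
  \|y'-z'\|_\infty\leq\tfrac12\|y'-z'\|_\infty<\infty.
\]
Thus $y'=z'$, and so $y=z$ on $[-h,b]$. This contradicts the choice of $a$.
\end{proof}

Lemmas \ref{lem:cont}, \ref{lem:ex} (with $a=0$) and \ref{lem:un} already prove
Theorem \ref{thm:main}. It remains to put the solutions together.

\begin{proof}[Proof of Theorem \ref{thm:fde}]
Let $T_0$ be the supremum of all $b\in[0,T]$ for which there is a solution up to $b$.
Lemma \ref{lem:ex} with $a=0$ shows that $T_0>0$. By Lemmas \ref{lem:cont} and
\ref{lem:un}, the solutions up to $b<T_0$ are Lipschitz continuous and unique. Hence
they are the restrictions of one function $x\colon[-h,T_0)\to\R^n$.

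Clearly, (i) and (ii) exclude each other. If (ii) fails, then $x\in H^1(-h,T_0)$ by
(S1). So $x$ is a solution up to $T_0$, and it is the only one by Lemma \ref{lem:un}.
Lemma \ref{lem:ex} and the definition of $T_0$ now force $T_0=T$.
\end{proof}

The following example is not needed for the proofs. It shows that case (ii) occurs,
and that the exponent $2$ in (ii) cannot be lowered.

\begin{example}
Let $n=h=T=1$, $\phi=0$ and $G(t,\psi)\coloneqq(1+\|\psi'\|_{L_2(-1,0)}^2)^k$ with an
integer $k\geq1$. Then (G1) is clear, and (G2) holds because $s\mapsto(1+s^2)^k$ is
Lipschitz continuous on $[0,\beta]$. For $0\leq t<T_0\coloneqq1/(2k-1)$ put
\[
  E(t)\coloneqq\big(1-(2k-1)t\big)^{-1/(2k-1)},\qquad
  x(t)\coloneqq\int_0^tE(s)^k\dd s.
\]
From $E'=E^{2k}$ and $E(0)=1$ we get $1+\|(x_t)'\|_{L_2(-1,0)}^2=E(t)$, so $x$ solves
\eqref{eq:fde} on $(0,T_0)$. For $q>0$, the integral $\int_0^{T_0}|x'(t)|^q\dd t$ is
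finite if and only if $q<2-1/k$.
\end{example}

\section{Global solutions for state-dependent delays}\label{sec:sdd}

The next statement is \cite[Theorem 5.2]{FW24}. The choice $m=2$, $r_1=0$, $r_2=r$
gives the result for \eqref{eq:sdd}, which is \cite[Theorem 4.1]{FW24}.

\begin{thm}\label{thm:sdd}
Let $r_1,\ldots,r_m\colon H^1(-h,0)\to[-h,0]$ be Lipschitz continuous. Let
$g\colon[0,T]\times(\R^n)^m\to\R^n$ be continuous, and suppose that, for some
$L\geq0$ and all arguments,
\[
  \|g(t,u_1,\ldots,u_m)-g(t,v_1,\ldots,v_m)\|\leq L\sum_{j=1}^m\|u_j-v_j\|.
\]
Then, for every Lipschitz continuous $\phi\colon[-h,0]\to\R^n$, exactly one
$x\in H^1(-h,T)$ satisfies $x_0=\phi$ and
\[
  x'(t)=g\big(t,x(t+r_1(x_t)),\ldots,x(t+r_m(x_t))\big)\qquad(0<t<T).
\]
\end{thm}

We first rule out blow-up under a growth condition, again by the key estimate.

\begin{prop}\label{prop:glob}
Assume \textup{(G1)}, \textup{(G2)} and that, for some $K\geq0$,
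\[
  \|G(t,\psi)\|\leq K\big(1+\|\psi\|_{H^1(-h,0)}\big)
  \qquad(t\in[0,T],\ \psi\in H^1(-h,0)).
\]
Then case \textup{(i)} of Theorem \ref{thm:fde} holds.
\end{prop}
\begin{proof}
Choose $a\in[0,T_0)$ with $T_0\leq a+\delta(K)$, and let $\hat x\in H^1(-h,T)$ be the
continuation of $x|_{[-h,a]}$ by the constant $x(a)$. For $b\in(a,T_0)$, the number
$M_b\coloneqq\|x'|_{(a,b)}\|_\infty$ is finite. Lemma \ref{lem:key}, applied to
$w=x-\hat x$ on $[-h,b]$, gives for almost every $t\in(a,b)$
\[
  \|x'(t)\|\leq K\big(1+\|\hat x_t\|_{H^1(-h,0)}\big)+K\|w_t\|_{H^1(-h,0)}
  \leq K\big(1+\|\hat x\|_{H^1(-h,T)}\big)+\tfrac12M_b.
\]
Hence $M_b\leq2K(1+\|\hat x\|_{H^1(-h,T)})$ for all $b\in(a,T_0)$. So $x'$ is bounded
on $(0,T_0)$, which excludes case (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sdd}]
We check the assumptions of Proposition \ref{prop:glob} for
\[
  G(t,\psi)\coloneqq g\big(t,\psi(r_1(\psi)),\ldots,\psi(r_m(\psi))\big).
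\]
Let $\psi,\chi\in H^1(-h,0)$. By (S1), we have
$\|\psi(s)\|\leq\|\psi(\sigma)\|+h^{1/2}\|\psi'\|_{L_2}$ for $s,\sigma\in[-h,0]$.
Averaging over $\sigma$ gives $\|\psi\|_\infty\leq c_h\|\psi\|_{H^1(-h,0)}$ with
$c_h\coloneqq h^{-1/2}+h^{1/2}$. This yields the growth condition
\[
  \|G(t,\psi)\|\leq\max_{s\in[0,T]}\|g(s,0,\ldots,0)\|+Lmc_h\|\psi\|_{H^1(-h,0)}.
\]
It also yields, for each $j$,
\[
  \|\psi(r_j(\psi))-\chi(r_j(\chi))\|
  \leq c_h\|\psi-\chi\|_{H^1(-h,0)}+\|\chi(r_j(\psi))-\chi(r_j(\chi))\|.
\]
For fixed $\chi$, the right-hand side tends to $0$ as $\psi\to\chi$, because $\chi$
and $r_j$ are continuous. This proves (G1). If $\|\chi'\|_\infty\leq\beta$, the
right-hand side is at most $(c_h+\beta\|r_j\|_{\Lip})\|\psi-\chi\|_{H^1(-h,0)}$, where
$\|r_j\|_{\Lip}$ is the Lipschitz constant of $r_j$ (compare
\cite[Theorem 3.2]{FW24}). This proves (G2).
\end{proof}

\section{Further comments on the earlier proofs}\label{sec:com}

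(a) The proofs in \cite{FW24} and \cite[Sections 2 and 3]{AW24} share with ours the
facts (S1) and (S2) and the contraction mapping principle. In addition they use the
following, where the numbers refer to \cite{FW24}:
\begin{itemize}
\item the operator norm of the pre-history map in exponentially weighted spaces
(Theorem 2.2 and Remark 2.3);
\item the operator norm of integration in these spaces (Proposition 4.7 and
Lemma 4.8);
\item the closedness of $\{\psi;\ \|\psi'\|_\infty\leq\beta\}$ in $H^1(-h,0)$, and the
existence and Lipschitz continuity of the metric projection onto this set
(Remark 3.1 and Proposition 3.3);
\item a family of modified equations, their exit times and a comparison of these times
for different $\beta$ (proof of Theorem 5.1).
\end{itemize}
Lemma \ref{lem:key} replaces the first two items. The last two have no counterpart
here. They are needed in the weighted approach because a contraction estimate in
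$H^1$ gives no control of $\|x'\|_\infty$. Gronwall's inequality, which \cite{FW24}
uses for global existence, is not needed either.

(b) The usual Picard argument in the supremum norm of $x$, rather than of $x'$, does
not prove Theorem \ref{thm:main}. For instance, with $n=1$, the functional
$\psi\mapsto\|\psi'\|_{L_2}$ satisfies (G1) and (G2). The functions
$s\mapsto k^{-1}\sin(ks)$ show that it is discontinuous in the supremum norm, even on
the set of $1$-Lipschitz functions.

(c) The proof of Theorem \ref{thm:fde} uses neither a scalar product nor finite
dimension. Let $X$ be a Banach space and $1\leq p<\infty$. Replace $H^1$ by the space
$W^{1,p}$ of primitives of $X$-valued Bochner $L_p$-functions, and read `Lipschitz
continuous', for functions of time, as `in $W^{1,p}$ with bounded derivative'. Then
(S1) holds by definition, (S2) remains true, and Lemma \ref{lem:key} holds with
$p$-th powers in its proof and $\delta(K)=1/(1+2(2K)^p)$. The other arguments are
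unchanged and give Theorem \ref{thm:fde} with the exponent $p$ in case (ii). This
includes states in a Hilbert space, as considered in \cite{AW24}.

(d) Exponential weights have uses beyond Theorem \ref{thm:main}. They are part of the
framework for the evolutionary equations in \cite{AW25,A26}, about which we make no
claim.

\section{Conclusion}\label{sec:con}

The existence, uniqueness and blow-up theorems of \cite{FW24} follow, under their
original assumptions, from the contraction mapping principle on a ball of continuous
functions. The reason is that, on a short interval, the $H^1$-norm of a function
starting at zero is small compared with the supremum of its derivative. With the
derivative as the unknown, this one fact provides both the contraction and the a
priori bound that a state-dependent delay calls for.

\end{document}
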